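\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Spin Glasses: Static bounds on non-equilibrium dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Critical slowing down, aging and memory are observed in both Ising and Heisenberg spin glasses. In this article, lower bounds on the associated time scales are proved from one equilibrium quantity: the amount $Q(h)$ by which the susceptibility in a field $h$ falls below the Curie law. The bounds hold on any interaction graph, for any spin dimensionality and after any thermal history, with explicit constants. In equilibrium, the smoothed zero field autocorrelation at time $t\approx1/2h^2$ is at least $Q(h)-h^2/4$. Out of equilibrium, the history enters only through the excess free energy per spin, $\varepsilon$. If the system has a spin glass phase, an aged state keeps its spin structure for times of order at least $1/\varepsilon$. The structure also survives any weak bond perturbation cycle of strength $\alpha$ that is short compared with $1/(\varepsilon+\alpha^2)$, and the same holds for temperature cycles when the specific heat is bounded.
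\end{abstract}

\section{Introduction}

When a spin glass is cooled through $T_g$, its field cooled susceptibility leaves the Curie law and its relaxation becomes slow and age dependent. Nordblad \cite{Nor} reviewed measurements on Ising and Heisenberg samples and concluded that this non-equilibrium dynamics is common to both classes. The conclusion was empirical, and was interpreted within the droplet model. Here it is shown that the departure from the Curie law by itself forces slow relaxation and memory, in both classes and by a calculable amount.

Most general results on slow dynamics concern equilibrium. Linear trial functions give $z\nu\ge\gamma$, or $z\ge2-\eta$ \cite{Hal}. Masaoka et al \cite{Mas} obtained $z\ge2$ for local dynamics, and Montanari and Semerjian \cite{Mon} bounded the relaxation time by the point-to-set length. For the critical Sherrington--Kirkpatrick model, a recent preprint gives the mixing time $N^{2/3+o(1)}$ \cite{Ope}. Out of equilibrium, aging and ghost domains have been worked out in spherical models \cite{Dea,Yos}, and Franz et al \cite{Fra} related the asymptotic response to statics under a stability hypothesis. The closest general result is that of Cugliandolo, Dean and Kurchan \cite{CDK}, who bounded violations of the fluctuation-dissipation theorem by the entropy production. That bound does not give the size of the correlations. The main results below, theorems \ref{aging} and \ref{memory}, bound the non-equilibrium correlations themselves by a measurable static response.

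Consider $N$ unit spins $S_i\in\mathbb R^n$, with $n=1$ for Ising and $n=3$ for Heisenberg systems. The zero field Hamiltonian $\mathcal H$ is random, even under global reversal, and smooth if $n\ge2$. Its distribution is assumed to be invariant under reversal of any single spin (gauge invariance). This covers independent symmetric couplings on any graph, with or without dilution and single ion anisotropy, and also the Mattis model. The zero field Gibbs measure at temperature $T$ is $\mu$. We write $\rho(F)$ for the mean of $F$ in a state $\rho$, $\E$ for expectation at fixed disorder and $\av{\cdot}$ for the disorder average.

The dynamics has generator $L$, obeys detailed balance, and is of one of two kinds:
\begin{itemize}
\item single spin jumps with total rate at most one per site, such as heat bath or Metropolis dynamics;
\item Langevin dynamics, $L=\sum_i(\nabla_i^2-T^{-1}\nabla_i\mathcal H\cdot\nabla_i)$, for $n\ge2$.
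\end{itemize}
Time is thus measured in units of the microscopic spin flip time. Measurements start at time zero from a state $\rho$, which may depend on the disorder in any way. Its density is taken to be bounded above and away from zero, and smooth in the Langevin case. This is so after any preparation that begins in equilibrium at some temperature.

Let $s=(s_1,\dots,s_N)$ be the spin components along the field axis, and let $a=N^{-1}\av{\E|s|^2}$ be the Curie constant. It equals $1$ for Ising spins and $1/n$ for an isotropic sample with an isotropic history. If it depends on time, $a$ denotes its infimum over the measurement. Let $M(h)$ be the disorder averaged equilibrium magnetisation per spin in the uniform reduced field $h=H/T$, and put
\begin{equation}
\chi(h)=\frac{2}{h^2}\int_0^hM(h')\,dh',\qquad Q(h)=a-\chi(h).
\end{equation}
The dynamic quantity is the zero field autocorrelation at observation time $t$,
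\begin{equation}
\hat C(t)=N^{-1}\av{\E\,s(u)\cdot s(u+v)},
\end{equation}
where the expectation includes two independent exponential times $u,v$ of mean $t$. Fields are converted to times by
\begin{equation}
t_h=\frac{2}{e^{4h^2}-1}\approx\frac1{2h^2}.
\end{equation}
The theorems hold for every $N$ and every $h>0$. In their asymptotic consequences, $N\to\infty$ is taken first, along a subsequence if necessary. By a spin glass phase we mean that
\[
\bar q=\liminf_{h\to0}Q(h)>0,
\]
so that the low field equilibrium susceptibility lies below the Curie value.

\section{Critical dynamics}

At $T_g$, one finds $Q(h)\sim h^{2/\delta}$ for the nonlinear susceptibility and $C(t)\sim t^{-x}$ for the equilibrium autocorrelation. The two exponents are usually fitted separately. The following inequality ties the two measurements together at every temperature.

\begin{theorem}\label{eq}
In equilibrium, $\hat C(t)\ge Q(h)-h^2/4$ for all $t\le t_h$.
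\end{theorem}

The theorem can be stated in terms of the ac-susceptibility. Write $C(t)=\int e^{-\lambda t}\,dw(\lambda)$ with $w\ge0$. For heat bath or Langevin dynamics, gauge invariance removes the cross terms from the averaged magnetisation correlation. The fluctuation-dissipation theorem then gives $\chi'+i\chi''=\int\lambda(\lambda-i\omega)^{-1}dw$ in units of $1/T$. Since $\lambda(\lambda-\omega)/(\lambda^2+\omega^2)\le\lambda/(\lambda+\omega)$, we have $\chi'-\chi''\le a-\hat C(1/\omega)$. Hence
\begin{equation}
\chi'(\omega)-\chi''(\omega)\le\chi(h)+h^2/4\qquad(\omega\ge1/t_h).
\end{equation}

Suppose next that $Q(h)\ge ch^{2/\delta}$ for small $h$, with $\delta>1$. Choosing $t_h=t$ gives $\hat C(t)\ge c't^{-1/\delta}$ for all large $t$. A decay $C(t)=O(t^{-x})$ with $1/\delta<x<1$ would give $\hat C(t)=O(t^{-x})$, a contradiction. Therefore
\begin{equation}\label{x}
x\le1/\delta .
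\end{equation}
With the usual scaling relations $x=\beta/z\nu$ \cite{Ogi} and $\delta=1+\gamma/\beta$, and then hyperscaling, this reads
\begin{equation}\label{z}
z\nu\ge\beta+\gamma,\qquad z\ge\tfrac12(d+2-\eta).
\end{equation}
The mean field exponents $x=1/2$, $\delta=2$ and $z=4$ at $d=6$ \cite{Som} give equality, whereas the bounds of \cite{Hal,Mas} give only $z\ge2$ there. For the 3d Ising system, $\eta\approx-0.39$ \cite{Jan} gives $z\ge2.69$ in place of $2.39$, which is still well below the simulated value of about $6.5$ \cite{Kat}.

If full dynamic scaling is assumed above $T_g$, (\ref{z}) can also be reached by the method of \cite{Hal}, which bounds $\int C\,dt$ by the spin glass susceptibility. Theorem \ref{eq} needs no scaling assumption. It also remains informative at and below $T_g$, where both of those quantities are infinite.

\subsection{Why does a field set a time?}

The derivation passes through a noisy copy of the spin configuration,
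\[
Y=hs+Z,
\]
where $Z$ is an independent standard Gaussian vector. A large $Q(h)$ will imply that part of $s$ can be inferred from $Y$, and whatever can be inferred from $Y$ changes slowly. This Gaussian channel is the basis of stochastic localisation \cite{Ala}. Its relation to the spectral gap is studied in \cite{Kla}. The last step below is a version of the estimation bound of Klartag and Ordentlich in which the whole relaxation spectrum replaces the gap.

Put $\psi(b)=\log\mu(e^{b\cdot s})$ and $\Psi=2h^{-2}\,\E\psi(hZ)$. The first lemma exchanges the uniform field for a Gaussian one by Lindeberg's method.

\begin{lemma}\label{field}
$\av{\Psi}\le N(\chi(h)+h^2/4)$.
\end{lemma}
\begin{proof}
By definition, $\av{\psi(h,\dots,h)}=Nh^2\chi(h)/2$. By gauge invariance, this is unchanged if the fields are given independent random signs.

Fix all fields except the one at site $i$, and call the resulting function $F(y)$. Then $F''''$ is the fourth cumulant of a variable in $[-1,1]$. If that variable has variance $V$, then $F''''\le4V-3V^2\le4/3$. So $U(y)=y^4/18-(F(y)+F(-y))/2$ has an even and convex second derivative. It follows that
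\[
\frac{d}{dp}U(\sqrt p)=\frac12\int_0^1U''(r\sqrt p)\,dr
\]
is nondecreasing in $p$. Jensen's inequality gives $\E U(hZ_i)\ge U(h)$, that is,
\[
\E F(hZ_i)\le\tfrac12\bigl(F(h)+F(-h)\bigr)+h^4/9 .
\]
Replace the fields one at a time and use $2/9<1/4$.
\end{proof}

Let $D$ denote relative entropy. We use the Gibbs variational inequality
\begin{equation}\label{gibbs}
\rho(F)\le D(\rho\|\mu)+\log\mu(e^F).
\end{equation}
When the spins have law $\rho$, let $\rho^Y$ be their conditional law given $Y$. Put $m=\E(s\mid Y)$ and $A=\rho(|s|^2)$.

\begin{lemma}\label{copy}
For every state $\rho$, the mutual information $I$ between the spins and $Y$ satisfies
\begin{equation}\label{info}
\E D(\rho^Y\|\mu)=D(\rho\|\mu)+I,\qquad I\le h^2A/2.
\end{equation}
Moreover,
\begin{equation}\label{static}
\E|m|^2\ge A-\Psi-2D(\rho\|\mu)/h^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $D_Y\ge0$ be the relative entropy of the law of $Y$ with respect to the standard Gaussian. The chain rule gives the identity in (\ref{info}) and also $I=h^2A/2-D_Y$.

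Talagrand's transport inequality \cite{Tal} states that $Y$ can be coupled to a standard Gaussian $Z'$ with $\E|Y-Z'|^2\le2D_Y$. By (\ref{gibbs}),
\begin{align*}
\psi(hZ')&\ge hZ'\cdot m-D(\rho^Y\|\mu)\\
&\ge hY\cdot m-\tfrac12|Y-Z'|^2-\tfrac12h^2|m|^2-D(\rho^Y\|\mu).
\end{align*}
Take expectations and use $\E\,Y\cdot m=\E\,Y\cdot s=hA$. The terms in $D_Y$ cancel, leaving $\E\psi(hZ')\ge\frac12h^2(A-\E|m|^2)-D(\rho\|\mu)$.
\end{proof}

For a scalar or vector function $f$ of the spins, define $\Gamma(f)=\frac12L|f|^2-f\cdot Lf$. For Langevin dynamics this is $|\nabla f|^2$. For jumps it is half the sum of the squared increments of $f$, weighted by their rates.

\begin{lemma}\label{slow}
If $g$ is bounded and $f(S)=\E(g(Y)\mid S)$, then $t_h\Gamma(f)\le\Var(g(Y)\mid S)$ at every $S$. For vector functions the variances of the components are added.
\end{lemma}
\begin{proof}
It is enough to treat scalar $g$. Choose one jump at each site $i$, and let it change $s_i$ by $e_i$, where $|e_i|\le2$. It changes $f$ by $\E(g\,\ell_i\mid S)$, where $\ell_i=\exp(he_iZ_i-h^2e_i^2/2)-1$. The $\ell_i$ are independent and centred, with variance at most $e^{4h^2}-1$. By Bessel's inequality, the squared changes sum to at most $(e^{4h^2}-1)\Var(g\mid S)$. Now take the supremum over the jump at each site and use the bound on the rates.

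For Langevin dynamics, $\partial f/\partial s_i=h\,\E(gZ_i\mid S)$ and $|\nabla_is_i|\le1$. Bessel's inequality gives $\Gamma(f)\le h^2\Var(g\mid S)$, and $t_hh^2\le1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{eq}]
Put $\varphi=(1-tL)^{-1}s$, so that $N\hat C(t)=\av{\mu(s\cdot\varphi)}$. The operator $1-tL$ is positive and self-adjoint in $L^2(\mu)$. Thus, for every $f$,
\[
\mu(s\cdot\varphi)\ge2\mu(s\cdot f)-\mu\bigl(|f|^2+t\Gamma(f)\bigr).
\]
Take $\rho=\mu$ and $f=\E(m\mid S)$. Then $\mu(s\cdot f)=\E|m|^2$, and lemma \ref{slow} bounds the last term by $\E|m|^2$. By (\ref{static}), $\mu(s\cdot\varphi)\ge\E|m|^2\ge A-\Psi$. Average over the disorder and apply lemma \ref{field}.
\end{proof}

\section{Non-equilibrium dynamics}

Below $T_g$, a sample is not found in the state $\mu$ after any laboratory wait time $t_w$. Its distance from equilibrium will be measured by the excess free energy per spin in units of $T$,
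\[
\varepsilon=N^{-1}\av{D(\rho\|\mu)}.
\]
As the state $\rho_u$ evolves, $D(\rho_u\|\mu)$ decreases at the entropy production rate $\sigma(\rho_u)\ge0$.

In short range systems $\varepsilon$ becomes small with age, even if equilibrium is never reached. This is a standard argument that goes back to Holley \cite{Hol}. Take bounded nearest neighbour interactions on a $d$-dimensional cubic lattice, with heat bath or Langevin dynamics, and cut the sample into blocks $B$ of side about $\ell$. Removing the bonds between blocks changes the logarithm of the Gibbs density by $O(N/\ell)$, and that of each conditional block density by $O(\ell^{d-1})$. The chain rule and convexity, applied to the resulting product measure, give
\[
D(\rho\|\mu)\le\sum_B\E D(\rho_{B|B^c}\|\mu_{B|B^c})+KN/\ell .
\]
By the Holley--Stroock perturbation principle \cite{Hol}, the relative entropy in a block is at most $K_\ell$ times its entropy production, uniformly in the boundary spins and the disorder. The sum is therefore at most $K_\ell\sigma(\rho)$. Integration gives $\varepsilon(t_w)\le K/\ell+\varepsilon(0)e^{-t_w/K_\ell}$ for every $\ell$. So $\varepsilon(t_w)\to0$ after a quench, uniformly in $N$.

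The proof of theorem \ref{eq} used the symmetry of $L$, which is lost out of equilibrium. The next lemma controls the loss. For constant $w$ it is the familiar thermodynamic speed limit \cite{CDK,Shi}.

\begin{lemma}\label{drift}
Let $w$ and $f$ be bounded vector functions, smooth in the Langevin case. Suppose that $\Gamma(b\cdot f)\le\Lambda|b|^2$ everywhere, for all constant vectors $b$. Then
\[
|\rho(w\cdot Lf)|\le\sqrt{\rho(\Gamma(w))\,\rho(\Gamma(f))}+\sqrt{2\Lambda\,\sigma(\rho)\,\rho(|w|^2)} .
\]
\end{lemma}
\begin{proof}
Let $r=d\rho/d\mu$. In the Langevin case, $\sigma=\rho(|\nabla\log r|^2)$, and integration by parts gives
\[
\rho(w\cdot Lf)=-\sum_k\rho(\nabla w_k\cdot\nabla f_k)-\rho\Bigl(\sum_kw_k\nabla f_k\cdot\nabla\log r\Bigr).
\]
Apply Cauchy--Schwarz to each term, using the hypothesis with $b=w(S)$ in the second.

In the jump case, let $J(dS,dS')$ be the equilibrium flux, which is symmetric. Primes denote values at $S'$. Writing $r=\min(r,r')+(r-r')_+$ gives
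\begin{align*}
\rho(w\cdot Lf)={}&-\frac12\int\min(r,r')\,(w'-w)\cdot(f'-f)\,dJ\\
&+\int(r-r')_+\,w\cdot(f'-f)\,dJ .
\end{align*}
Cauchy--Schwarz bounds the first term by the first square root. For the second term, apply Cauchy--Schwarz with
\[
\int\frac{(r-r')_+^2}{r}\,dJ\le\int(r-r')_+\log\frac r{r'}\,dJ=\sigma
\]
and $\int r\,(w\cdot(f'-f))^2dJ\le2\Lambda\rho(|w|^2)$.
\end{proof}

\subsection{Isothermal aging}

The relaxation of an aged sample resembles equilibrium relaxation up to an observation time that grows with its age. Such a window exists for the bound of theorem \ref{eq}, and its length is set by $\varepsilon$.

\begin{theorem}\label{aging}
After any thermal history, the subsequent isothermal relaxation satisfies
\[
8\hat C(t)\ge Q(h)-\frac{h^2}4-\frac{3\varepsilon}{h^2}\qquad\text{for all }t\le t_{2h}.
\]
\end{theorem}

For example, let $Q(h)\ge ch^{2/\delta}$ at $T_g$, with $\delta>1$, and choose $t_{2h}=t$. Then there are positive constants $c_1,c_2,t_0$ such that
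\begin{equation}\label{window}
\hat C(t)\ge c_1t^{-1/\delta}\qquad\text{for }t_0\le t\le c_2\,\varepsilon^{-\delta/(\delta+1)} .
\end{equation}
For comparison, scaling predicts $\varepsilon\sim t_w^{-d/z}$. With mean field exponents at $d=6$, the window in (\ref{window}) then extends all the way to $t\sim t_w$.

\begin{proof}
Put $D_0=D(\rho\|\mu)$ and $\bar\rho=t^{-1}\int_0^\infty e^{-u/t}\rho_u\,du$. Then $N\hat C(t)=\av{\bar\rho(s\cdot\varphi)}$, with $\varphi=(1-tL)^{-1}s$ as before. Convexity gives $D(\bar\rho\|\mu)\le D_0$. The same time average of $\sigma(\rho_u)$ is at most $D_0/t$. Integration by parts in time gives
\begin{equation}\label{abel}
t\,\bar\rho(LF)=\bar\rho(F)-\rho(F).
\end{equation}
For the rest of this proof the spins have law $\bar\rho$, and $A$, $m$ and the $L^2$ norm $\|\cdot\|$ refer to that state.

\emph{A stable estimator.} The conditional mean $m$ can be very sensitive to $Y$ in a few directions, which would make $\Lambda$ in lemma \ref{drift} large. We replace it by a penalised least squares estimator. Let $G(p)=\sup_b(b\cdot p-\psi(b))$ and $\tilde Y=2hs+Z$. Let $g(\tilde Y)$ be the maximiser of
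\[
\Phi(p)=h\tilde Y\cdot p-h^2|p|^2-G(p).
\]
The function $G$ is closed, convex and infinite outside $[-1,1]^N$. So $g$ is well defined, bounded and $1/(2h)$-Lipschitz. The Gaussian Poincar\'e inequality gives
\begin{equation}\label{lip}
\Var(b\cdot g\mid S)\le|b|^2/(4h^2).
\end{equation}

By the definition of $G$,
\[
\Phi(g)\le h^2(2s\cdot g-|g|^2)+\psi(hZ).
\]
Now take $Y=hs+Z$ with the same $Z$, and use $m=\E(s\mid Y)$ as a trial vector:
\[
\Phi(g)\ge\Phi(m)=hY\cdot m+h^2(s\cdot m-|m|^2)-G(m).
\]
The first term on the right has mean $h^2A$ and the second has mean zero. By (\ref{gibbs}) and (\ref{info}), $\E G(m)\le\E D(\bar\rho^{\,Y}\|\mu)\le D_0+h^2A/2$. Comparing the two bounds on $\Phi(g)$ gives
\begin{equation}\label{est}
\E(2s\cdot g-|g|^2)\ge\tfrac12(A-\Psi)-D_0/h^2 .
\end{equation}

\emph{The dynamic estimate.} Put $f=\frac14\E(g\mid S)$. Lemma \ref{slow} at field $2h$, together with (\ref{lip}), gives
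\begin{equation}\label{fb}
\|f\|^2+t\bar\rho(\Gamma(f))\le\frac{\E|g|^2}{16},\qquad\Gamma(b\cdot f)\le\frac{|b|^2}{64h^2t}.
\end{equation}
Let $w=\varphi-2f$. Since $s=\varphi-tL\varphi$,
\[
s\cdot\varphi-2s\cdot f=|w|^2+2w\cdot f-\tfrac t2L|w|^2+t\Gamma(w)-2t\,w\cdot Lf .
\]
By (\ref{abel}), $t\bar\rho(L|w|^2)\le\|w\|^2$. Apply lemma \ref{drift} to each $\rho_u$ and then Cauchy--Schwarz in $u$. With $\theta^2=D_0/(32h^2)$, the result is
\[
t\,|\bar\rho(w\cdot Lf)|\le t\sqrt{\bar\rho(\Gamma(w))\,\bar\rho(\Gamma(f))}+\theta\|w\| .
\]
Completing squares, first in $\bar\rho(\Gamma(w))^{1/2}$ and then in $\|w\|$, we obtain
\begin{align*}
\bar\rho(s\cdot\varphi)&\ge2\bar\rho(s\cdot f)+\tfrac12\|w\|^2-2\|w\|(\|f\|+\theta)-t\bar\rho(\Gamma(f))\\
&\ge2\bar\rho(s\cdot f)-4\|f\|^2-4\theta^2-t\bar\rho(\Gamma(f))\\
&\ge\tfrac14\E(2s\cdot g-|g|^2)-D_0/(8h^2).
\end{align*}
The last line uses (\ref{fb}). By (\ref{est}), $8\bar\rho(s\cdot\varphi)\ge A-\Psi-3D_0/h^2$. Average over the disorder and apply lemma \ref{field}.
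\end{proof}

\subsection{Memory}

In a memory experiment the sample is first aged at $T$, and the conditions are then changed. We allow any finite sequence of stages after time zero. Each stage has its own temperature and Hamiltonian, and a dynamics of one of the two kinds above. Let $\Sigma$ be the disorder averaged entropy production per spin up to time $t$. The quantities $Q$ and $\varepsilon$ still refer to the conditions under which the sample was aged.

Memory is measured by the overlap of two clones \cite{Bar}, which coincide at time zero and then evolve independently:
\[
q_c(t)=N^{-1}\av{\E\bigl|\E(s(t)\mid S(0))\bigr|^2}.
\]
This is the part of the later configuration that can be predicted from the aged one.

\begin{theorem}\label{memory}
For every history and every subsequent protocol,
\begin{equation}\label{mem}
\sqrt{q_c(t)}\ge\Bigl(Q(h)-\frac{h^2}4-\frac{2\varepsilon}{h^2}\Bigr)_+^{1/2}-\sqrt{t\,(2h^2+4\Sigma)} .
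\end{equation}
If the conditions are not changed, then $\Sigma\le\varepsilon$, and the right side with $\varepsilon$ in place of $\Sigma$ is also a lower bound on $\hat C(t)^{1/2}$.
\end{theorem}

\begin{proof}
Let $Y=hs(0)+Z$. Conditionally on $Y$, the spins follow the same dynamics from the initial state $\rho^Y$. Call their law $\rho_u^Y$, and put $m_u=\rho^Y_u(s)$. Since $\Gamma(b\cdot s)\le2|b|^2$, lemma \ref{drift} with constant $w$ gives $|dm_u/du|^2\le4\sigma(\rho_u^Y)$.

During a stage with Gibbs measure $\mu'$, the chain rule gives
\[
\E D(\rho_u^Y\|\mu')=D(\rho_u\|\mu')+I_u ,
\]
where the mutual information $I_u$ between $S(u)$ and $Y$ does not involve $\mu'$. Summing over the stages, conditioning raises the mean entropy production by $I_0-I_t$. By (\ref{info}), this is at most $Nh^2/2$. Cauchy--Schwarz in time now gives
\begin{equation}\label{move}
\av{\E|m_t-m_0|^2}\le Nt\,(2h^2+4\Sigma).
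\end{equation}
Lemmas \ref{field} and \ref{copy} give $\av{\E|m_0|^2}\ge N(Q-h^2/4-2\varepsilon/h^2)$. Since $m_t$ is the conditional mean of $\E(s(t)\mid S(0))$ given $Y$, Jensen's inequality gives $Nq_c(t)\ge\av{\E|m_t|^2}$. The triangle inequality proves (\ref{mem}).

If the conditions are unchanged, the total entropy production is at most $D(\rho\|\mu)$. Also, $\E(\varphi(S(0))\mid Y)$ is the average of $m_v$ over an exponential time $v$ of mean $t$. Use (\ref{move}), the triangle inequality and $\E\sqrt v\le\sqrt t$. They show that the stated right side is a lower bound on $(N^{-1}\av{\rho(|\varphi|^2)})^{1/2}$. The same argument applies with $\bar\rho$ as the initial state. Finally, $s=\varphi-tL\varphi$ and (\ref{abel}) give
\[
\bar\rho(s\cdot\varphi)=\tfrac12\rho(|\varphi|^2)+\tfrac12\bar\rho(|\varphi|^2)+t\bar\rho(\Gamma(\varphi)),
\]
and the claim for $\hat C$ follows.
\end{proof}

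Consider now a spin glass phase. We may take $\varepsilon>0$, since (\ref{mem}) remains true when $\varepsilon$ is increased. The choice $h^4=\varepsilon/(1+t)$ gives
\begin{equation}\label{plateau}
\liminf q_c(t)\ge\bar q\qquad\text{whenever }\varepsilon\to0\text{ and }t\,(\varepsilon+\Sigma)\to0 .
\end{equation}
Under isothermal aging the same holds for $\hat C(t)$. Thus the correlations stay at or above the full static value $\bar q$ throughout $t\ll1/\varepsilon$.

For an explicit bound, suppose that $Q(h)-h^2/4\ge q>0$ for $0<h\le h_0$, and that $\varepsilon\le qh_0^2/8$. Take $h^2=8\varepsilon/q$. Since $q\le1$ and $\sqrt{3/4}-\sqrt{1/8}>1/2$,
\begin{equation}\label{explicit}
q_c(t)\ge\frac q4\qquad\text{for all }t\le\frac{q^2}{128\,\varepsilon+32\,\Sigma}.
\end{equation}
The isothermal memory time of an aged state is therefore at least $q^2/(160\varepsilon)$. Conversely, if $q_c$ falls below $q/4$ within a time $kt_w$, then $\varepsilon(t_w)\ge q^2/(160kt_w)$. In the spherical spin glass, the excess energy decays as $1/t_w$ and the relaxation time grows as $t_w$ \cite{Dea}. This suggests that the power of $\varepsilon$ cannot be improved in general, although that model lies outside the class treated here.

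\subsection{Temperature and bond cycles}

In the droplet picture, a small change of temperature or bonds rearranges the equilibrium state beyond the overlap length \cite{Bra}. The ghost domain protocol \cite{Yos} probes this by switching from conditions A to conditions B and back. To apply theorem \ref{memory} to it, only a bound on $\Sigma$ is needed.

For a switch from $\mu$ to $\mu'$, (\ref{gibbs}) with $F=\log(d\mu/d\mu')$ gives
\begin{equation}\label{step}
D(\rho\|\mu')\le2D(\rho\|\mu)+\log\mu(d\mu/d\mu').
\end{equation}
Suppose that the disorder average of the last term is at most $NR$ for both switches. The excess free energy is then at most $2\varepsilon+R$ after the first switch and $4\varepsilon+3R$ after the second. No stage produces more entropy than its initial excess, so
\begin{equation}
\Sigma\le6\varepsilon+4R .
\end{equation}

For a temperature cycle, let $1/T$ change by $\Delta$. The last term of (\ref{step}) is then a second difference, with step $\Delta$, of the logarithm of the partition function. So $R=\kappa\Delta^2$ will do, where $\kappa$ bounds the mean energy variance per spin at inverse temperatures within $2|\Delta|$ of $1/T$.

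For a bond cycle, let $\mu'\propto e^W\mu$ with $W=\alpha\sum K_{ij}S_i\cdot S_j$. The sum runs over at most $dN$ bonds, and the $K_{ij}$ are new independent standard Gaussians. The last terms of (\ref{step}) for the two switches are
\[
\log\mu(e^{W})+\log\mu(e^{-W})\qquad\text{and}\qquad\log\mu(e^{2W})-2\log\mu(e^W).
\]
Jensen's inequality gives $0\le\av{\log\mu(e^{kW})}\le k^2\alpha^2dN/2$ for real $k$. So $R=2d\alpha^2$ will do.

By (\ref{plateau}) and (\ref{explicit}), the structure of a well aged spin glass survives any cycle of total duration
\begin{equation}
t\ll\frac1{\varepsilon+\kappa\Delta^2}\qquad\text{or}\qquad t\ll\frac1{\varepsilon+d\alpha^2},
\end{equation}
respectively. This holds however different the equilibrium states under A and B may be.

\section{Conclusions}

In Ising and Heisenberg spin glasses alike, the equilibrium magnetisation curve sets lower bounds on critical slowing down, on the lifetime of an aged state and on its resistance to perturbations. The inequalities do not assume droplets or replica symmetry breaking, and their constants do not depend on the size of the sample, the range of the interactions or the spin dimensionality.

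The existence of a spin glass phase in three dimensions is not proved here; it enters the low temperature consequences as the hypothesis $\bar q>0$. The results concern relaxational dynamics without spin precession. They are also one-sided, and real samples are much slower than they require. They do not establish rejuvenation or the recovery of domains after a strong perturbation, and they leave open the differences in detail between Ising and Heisenberg systems described in \cite{Nor}.

\begin{thebibliography}{99}
\bibitem{Nor} Nordblad P 2004 Spin glasses: model systems for non-equilibrium dynamics \emph{J. Phys.: Condens. Matter} \textbf{16} S715
\bibitem{Hal} Abe R and Hatano A 1969 \emph{Prog. Theor. Phys.} \textbf{41} 941; Halperin B I 1973 \emph{Phys. Rev. B} \textbf{8} 4437
\bibitem{Mas} Masaoka R, Soejima T and Watanabe H, arXiv:2406.06415 and arXiv:2502.09908
\bibitem{Mon} Montanari A and Semerjian G 2006 \emph{J. Stat. Phys.} \textbf{125} 23
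\bibitem{Ope} OpenAI 2026 Critical mixing in the Sherrington--Kirkpatrick model, preprint, github.com/openai/math
\bibitem{Dea} Cugliandolo L F and Dean D S 1995 \emph{J. Phys. A} \textbf{28} 4213; Ben Arous G, Dembo A and Guionnet A 2001 \emph{Probab. Theory Relat. Fields} \textbf{120} 1
\bibitem{Yos} Yoshino H, Lema\^itre A and Bouchaud J-P 2001 \emph{Eur. Phys. J. B} \textbf{20} 367
\bibitem{Fra} Franz S, M\'ezard M, Parisi G and Peliti L 1998 \emph{Phys. Rev. Lett.} \textbf{81} 1758
\bibitem{CDK} Cugliandolo L F, Dean D S and Kurchan J 1997 \emph{Phys. Rev. Lett.} \textbf{79} 2168
\bibitem{Ogi} Ogielski A T 1985 \emph{Phys. Rev. B} \textbf{32} 7384
\bibitem{Som} Sompolinsky H and Zippelius A 1982 \emph{Phys. Rev. B} \textbf{25} 6860; Zippelius A 1984 \emph{Phys. Rev. B} \textbf{29} 2717
\bibitem{Jan} Baity-Jesi M et al 2013 \emph{Phys. Rev. B} \textbf{88} 224416
\bibitem{Kat} Katzgraber H G and Campbell I A 2005 \emph{Phys. Rev. B} \textbf{72} 014462
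\bibitem{Ala} El Alaoui A and Montanari A, arXiv:2109.00709
\bibitem{Kla} Klartag B and Putterman E, arXiv:2107.09496; Klartag B and Ordentlich O, arXiv:2406.03427
\bibitem{Tal} Talagrand M 1996 \emph{Geom. Funct. Anal.} \textbf{6} 587
\bibitem{Hol} Holley R 1971 \emph{Commun. Math. Phys.} \textbf{23} 87; Holley R and Stroock D 1987 \emph{J. Stat. Phys.} \textbf{46} 1159
\bibitem{Shi} Shiraishi N, Funo K and Saito K 2018 \emph{Phys. Rev. Lett.} \textbf{121} 070601
\bibitem{Bar} Barrat A, Burioni R and M\'ezard M 1996 \emph{J. Phys. A} \textbf{29} 1311
\bibitem{Bra} Bray A J and Moore M A 1987 \emph{Phys. Rev. Lett.} \textbf{58} 57
\end{thebibliography}

\end{document}
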